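# A Complete Potential Method for Amortized Expected Runtimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathsf{aert}$ calculus of Batz et al. [2023] bounds amortized expected runtimes of randomized pointer programs by a non-negative potential and a telescoping argument. We weaken the premise of this argument until it is necessary as well as sufficient.

The existing premise bounds the amortized runtime of a call in every reachable state. It can be met only if the bound survives clients that see the whole state. We require the bound only *in the mean*. Our main result is that a single non-negative potential, depending only on the past, then proves every valid bound for almost surely terminating operations against oblivious clients. No constant is lost, although the memory allocator is adaptive and has infinitely many choices.

For clients that observe part of the state, this completeness fails by an unbounded factor. We show that families of signed potentials are complete for every kind of client, with no termination hypothesis.

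Finally, we consider the insert-delete-find-any problem. No implementation admits a constant bound under the existing premise. Under ours, the implementation studied by Batz et al. does.

## 1 Introduction

An amortized analysis bounds the cost of a sequence of operations by assigning a charge to each of them. The potential method [Tarjan 1985] proves such a bound one operation at a time: runtime plus change in potential must not exceed the charge. For a randomized data structure, the truth of the bound also depends on what the client knows. A client that sees the coin flips can aim its requests at the weak spots. Many data structures are therefore designed for *oblivious* clients, whose requests do not depend on the coins.

We build on the calculus of Batz et al. [2023]. For a program $C$ and a potential $\pi\ge 0$, their telescoping and soundness theorems give

$$\mathsf{aert}_\pi[\![C]\!](0)=\mathsf{ert}[\![C]\!](\pi)-\pi
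\qquad\text{and}\qquad
\mathsf{ert}[\![C]\!](0)\le \mathsf{aert}_\pi[\![C]\!](0)+\pi .$$

A bound on $\mathsf{aert}_\pi[\![C]\!](0)$ that holds *pointwise*, in every reachable state, thus yields a bound on sequences of calls. This argument never uses the client's ignorance, so it cannot prove a bound that depends on it. The find-any structure of Brodal et al. [1996], one of their case studies, has a bound of this kind.

Proofs by hand avoid the problem by averaging the amortized runtime over the current distribution of states. We ask whether this method is *complete*. The difficulty is the allocator, which sees every coin flip. A request sequence therefore leads to many possible distributions, and one potential must serve all of them. We construct it from the allocator's *regret*, the expected runtime it has passed up so far.

Our contributions are:

- a soundness theorem whose premise need only hold in the mean (Theorem 3.2), and its **converse for oblivious clients** and terminating calls (Theorem 3.3);
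- a counterexample showing that no such converse holds for all partially observing clients (Theorem 4.1);
- a pointwise rule with families of signed potentials that is **sound and complete for every library and every observation map** (Theorem 4.4); and
- a logarithmic lower bound on pointwise proofs for find-any, together with a proof of constant charges in the mean (Section 5).

As in the original calculus, potentials are arbitrary functions. Completeness is meant in this semantic sense.

*Structure of the paper.* Section 2 defines libraries, clients and bounds. Section 3 develops telescoping in the mean, and Section 4 treats partial observation. Section 5 contains the case study and Section 6 discusses related work. The remaining proofs are in the appendix.

## 2 Probabilistic Pointer Libraries

### 2.1 Programs

We use the language $\mathsf{hpGCL}$ of Batz et al. [2023]. It extends a while language by probabilistic choice, heap operations, and a statement $\mathtt{tick}(e)$ that consumes $e$ time units. Its set $\mathsf{States}$ of stack-heap pairs is countable.

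The only nondeterminism is the address returned by $x:=\mathtt{alloc}(e)$. In particular, $x:=\mathtt{alloc}(0)$ returns an arbitrary natural number and leaves the heap unchanged. An *allocator* $\mathfrak S$ resolves these choices and may consult the entire execution so far. We write $T$ for the total number of ticks, with $T=\infty$ after a memory fault.

We use two results of Batz et al. [2023, Theorems 4.6 and 5.4]. For $f\colon\mathsf{States}\to[0,\infty]$,

$$\mathsf{ert}[\![C]\!](f)(\sigma)=\sup_{\mathfrak S}\ \mathbb E^{\mathfrak S}_\sigma\,[\,T+f(\sigma')\,], \tag{1}$$

where $\sigma'$ is the final state and $f(\sigma')$ counts as $0$ if there is none. For finite $\pi\ge0$ and $X\ge-\pi$,

$$\mathsf{aert}_\pi[\![C]\!](X)=\mathsf{ert}[\![C]\!](X+\pi)-\pi. \tag{2}$$

We also need the usual dynamic programming principle.

**Lemma 2.1 (Splitting).** *Split executions at the end of a given step, subprogram or call. Let $R$ and $R'$ be rewards collected before and after the split, both bounded from below. For a path $z$ ending at the split, let $U(z)$ be the supremum of $\mathbb E[R'\mid z]$ over all continuations of the allocator. Put $R'=U=0$ if the split is never reached. Then the supremum of $\mathbb E[R+R']$ over the allocators that agree with $\mathfrak S$ before the split is $\mathbb E^{\mathfrak S}[R+U(z)]$.*

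*Proof.* Conditioning on $z$ gives "$\le$". There are countably many $z$, and the allocator knows which one occurred. For each $z$, choose a continuation worth at least $\min\{U(z),m\}-1/m$. Letting $m\to\infty$ gives "$\ge$" by monotone convergence. ∎

### 2.2 Clients and Amortized Bounds

*Libraries.* A library consists of an initial state $\sigma_0$, a countable set of *requests*, a program $C_a$ for each request $a$, and an observation map $\mathsf{obs}\colon\mathsf{States}\to O$ with $O$ countable. Arguments are part of the request. The library is *terminating* if every call from a reachable state terminates with probability one under every allocator.

*Clients.* After each call, the client sees $\mathsf{obs}$ of the new state. Its knowledge is thus a *transcript* $h=a_1o_1\dots a_no_n$. A client is a partial map $\gamma$ from transcripts to requests, such that $\gamma(h)=a$ whenever $\gamma(hao)$ is defined. It stops where $\gamma$ is undefined, and it is *finite* if its domain is finite. Randomized clients are mixtures of these and need no separate treatment.

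*Charges.* Starting call $a$ after transcript $h$ incurs a charge $c(h,a)\in[0,\infty)$. We write $Q$ for the sum of all charges incurred.

**Definition 2.2 (Amortized Bound).** Let $K\in[0,\infty)$. A library *satisfies* $(c,K)$ if

$$\mathbb E[T]\le K+\mathbb E[Q]\qquad\text{for all clients and all allocators.}$$

It suffices to check finite clients. Indeed, exhaust the domain of a client by finite prefix-closed subsets. The truncated runtimes increase to $T$, and the truncated charges are at most $Q$.

Clients are *white-box* if $\mathsf{obs}$ is the identity. They are *oblivious* if every observation is determined by the requests made so far. This covers a constant $\mathsf{obs}$, and also a dictionary that reveals only its answers. In the oblivious case we identify a transcript with its request sequence $w=a_1\dots a_n$ and write $c(w)$ for the total charge. For a terminating library, Definition 2.2 then reads

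$$\mathsf{ert}[\![C_{a_1};\dots;C_{a_n}]\!](0)(\sigma_0)\le K+c(w)\qquad\text{for all }w. \tag{3}$$

## 3 Telescoping in the Mean

### 3.1 The Rule

A *log* $\lambda$ is a finite execution from $\sigma_0$ that consists of complete calls, records their requests, and has positive probability under some allocator. The empty log is $\varepsilon$. A log is determined by the requests, coin outcomes and addresses, so it can be stored in a ghost variable. Hence $\mathsf{ert}$ and $\mathsf{aert}$ apply to functions of logs, with their frame and loop rules unchanged. From now on, a *potential* maps logs to $[0,\infty)$. Functions of the current state are a special case.

For a log $\lambda$ with transcript $h$, let $\mu_h^{\mathfrak S}(\lambda)$ be the probability that issuing the requests of $h$ under $\mathfrak S$ produces $\lambda$. We write $\mu(f)=\sum_\lambda\mu(\lambda)f(\lambda)$ and $|\mu|=\mu(1)$.

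**Definition 3.1 (Certificates).** Let $\pi$ be a potential with $\pi(\varepsilon)\le K$. It certifies $(c,K)$ *pointwise* if $\mathsf{aert}_\pi[\![C_a]\!](0)(\lambda)\le c(h,a)$ for all $h$, $a$ and all logs $\lambda$ with transcript $h$. It certifies $(c,K)$ *in the mean* if, for all $h$, $a$, $\mathfrak S$ and $\mu=\mu_h^{\mathfrak S}$,

$$\mu\big(\mathsf{ert}[\![C_a]\!](\pi)\big)\le\mu(\pi)+c(h,a)\,|\mu|. \tag{M}$$

By induction on $h$, condition (M) makes every $\mu(\pi)$ finite. By (2), it then says that the conditional mean of $\mathsf{aert}_\pi[\![C_a]\!](0)$ is at most the charge. In particular, every pointwise certificate is a certificate in the mean.

Condition (M) is equivalent to the requirement used in hand proofs: for every client, allocator and $n$, the expected amortized runtime of the $n$-th call is at most its expected charge. One direction is a sum over transcripts. For the other, take a client that stops as soon as the transcript leaves $h$, and apply Lemma 2.1.

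**Theorem 3.2 (Soundness).** *If a potential certifies $(c,K)$ in the mean, then the library satisfies $(c,K)$.*

*Proof.* Fix a client $\gamma$ and an allocator. Let $T_n$ and $Q_n$ be the runtime and charge of the $n$-th call, or $0$ if it is not started. Let $P_n$ be the expected potential after $n$ calls, where executions with fewer completed calls contribute $0$.

Sum (M) over all $h\in\operatorname{dom}\gamma$ with $n$ calls, taking $a=\gamma(h)$. By (1),

$$\mathbb E[T_{n+1}]+P_{n+1}\le P_n+\mathbb E[Q_{n+1}].$$

Induction gives $\sum_{k\le n}\mathbb E[T_k]+P_n\le K+\sum_{k\le n}\mathbb E[Q_k]$. Drop $P_n\ge0$ and let $n\to\infty$. ∎

### 3.2 Completeness

**Theorem 3.3 (Completeness for Oblivious Clients).** *A terminating library with oblivious clients satisfies $(c,K)$ if and only if some potential certifies $(c,K)$ in the mean.*

*Proof.* By Theorem 3.2, it remains to construct a potential from (3).

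*Remaining runtimes.* Fix a request sequence $u$, and let $z$ be a finite path that is possible in its execution. Let $V^u(z)$ be the supremum, over all allocators, of the expected number of ticks between $z$ and the end of $u$. Once $u$ is complete, $V^u=0$.

By (3), $V^u(\varepsilon)\le K+c(u)$. Every $V^u(z)$ is finite, because some allocator reaches $z$ with a probability $p>0$, and then $p\,V^u(z)\le V^u(\varepsilon)$. Lemma 2.1 gives the following equations, where $z'$ ranges over the one-step extensions of $z$:

$$V^u(z)=\begin{cases}\sup_{z'}V^u(z') & \text{at an allocation},\\ t(z)+\sum_{z'}p(z,z')\,V^u(z') & \text{at any other step of }u.\end{cases} \tag{4}$$

Here $t(z)$ counts the ticks of the step and $p(z,z')$ is its probability.

*The potential.* The *$u$-regret* of an allocation step from $z$ to $z'$ is $V^u(z)-V^u(z')$. It is finite and non-negative. For a log $\lambda$ with request sequence $u$, let $\rho^u(\lambda)$ be the sum of the $u$-regrets along $\lambda$. Define

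$$\pi(\lambda)=\big(K+c(u)-V^u(\varepsilon)\big)+\rho^u(\lambda).$$

Both summands are finite and non-negative, and $\pi(\varepsilon)=K$. Neither depends on future requests.

*Its mean.* Fix a sequence $w$, a request $a$ and an allocator. Let $Z_n$ be the path after $n$ steps of the execution of $wa$, held constant after its end. For $u\in\{w,wa\}$, let $T^u_n$ and $\rho^u_n$ be the ticks and the $u$-regret collected during those of the first $n$ steps that belong to $u$. By (4) and induction on $n$,

$$\mathbb E[T_n^u]+\mathbb E[\rho_n^u]+\mathbb E[V^u(Z_n)]=V^u(\varepsilon).$$

The first two terms increase with $n$, so $\delta_u=\lim_n\mathbb E[V^u(Z_n)]$ exists and is finite. Almost surely, $u$ completes with some log $\lambda_u$ and runtime $T^u$. Monotone convergence gives $\mathbb E[T^u]+\mathbb E[\rho^u(\lambda_u)]+\delta_u=V^u(\varepsilon)$, and therefore

$$\mathbb E[\pi(\lambda_u)]=K+c(u)-\mathbb E[T^u]-\delta_u. \tag{5}$$

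*Comparing $w$ with $wa$.* Ticks are non-negative, so $V^w(z)\le V^{wa}(z)$ for every $z$. Hence $\delta_w\le\delta_{wa}$. Applying (5) twice,

$$\mathbb E\big[T^{wa}-T^w+\pi(\lambda_{wa})\big]
=\mathbb E[\pi(\lambda_w)]+c(w,a)-(\delta_{wa}-\delta_w)
\le\mathbb E[\pi(\lambda_w)]+c(w,a).$$

The right-hand side depends only on the allocator's behaviour during $w$. Take the supremum over its behaviour during the call $a$. By Lemma 2.1 and (1), the result is (M). ∎

The term $\delta_u$ need not vanish. Suppose that in round $n=0,1,\dots$ the allocator may either tick $2^n$ and stop, or let a fair coin decide whether there is another round. An allocator that always chooses the coin causes no ticks and has no regret, although $V^u(\varepsilon)=1$. The proof needs only that $\delta_u$ grows with $u$.

Theorem 3.3 becomes false without termination. It also becomes false if the potential may read only the state and the transcript. Appendix A.2 gives both counterexamples.

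Two further cases follow by standard dynamic programming (Appendix A.1). The first determines the reach of the pointwise rule. Call a library *address-blind* if, for all $h$ and $a$, the allocator influences neither $|\mu_h^{\mathfrak S}|$ nor the expected runtime of a call $a$ made after $h$.

**Proposition 3.4 (White-Box Clients and Address-Blind Libraries).**

1. *A pointwise certificate for $(c,K)$ exists if and only if the bound holds against white-box clients with the same charges. If the charges depend only on the current state and request, the potential can be taken to be a function of the state.*
2. *An address-blind library, with any observation map, satisfies $(c,K)$ if and only if some potential certifies $(c,K)$ in the mean.*

### 3.3 Reasoning on Source Code

Condition (M) can be established without computing any distribution. Consider a terminating library with oblivious clients. For bounded $\varphi\ge-M$, the maximal expected value of $\varphi$ after a call is

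$$\mathsf{wp}[\![C_a]\!](\varphi)=\mathsf{ert}[\![C_a^\circ]\!](\varphi+M)-M,$$

where $C_a^\circ$ is $C_a$ with its ticks removed. For a set $J$ of functions, let $\operatorname{cone}J$ denote its finite non-negative combinations.

**Lemma 3.5 (Linear Invariants).** *Let $\pi$ be a potential with $\pi(\varepsilon)\le K$. For each $w$, let $J_w$ be a set of bounded functions, with $\varphi(\sigma_0)\le0$ for all $\varphi\in J_\varepsilon$. Suppose that for all $w$ and $a$, the following inequalities hold wherever $w$ can lead:*

1. *for each $\varphi\in J_{wa}$, $\ \mathsf{wp}[\![C_a]\!](\varphi)\le\psi$ for some $\psi\in\operatorname{cone}J_w$;*
2. *$\mathsf{aert}_\pi[\![C_a]\!](0)\le c(w,a)+\psi$ for some $\psi\in\operatorname{cone}J_w$.*

*Then $\pi$ certifies $(c,K)$ in the mean.*

*Proof.* By condition 1 and induction on $w$, we have $\mu_w^{\mathfrak S}(\psi)\le0$ for all $\psi\in\operatorname{cone}J_w$. Add $\pi$ to both sides of condition 2 and apply $\mu_w^{\mathfrak S}$. ∎

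With all $J_w$ empty, this is the pointwise rule. We do not claim that bounded invariants always suffice.

## 4 Partially Observing Clients

### 4.1 One Potential Is Not Enough

One would like Theorem 3.3 to hold for every observation map. It does not, even up to a constant factor. The obstruction is that the allocator and the client can act as the two players of a Bell game.

**Theorem 4.1 (Incompleteness of a Single Potential).** *There is a terminating library that satisfies the bound with constant charge $2$ and $K=0$, but for which no potential certifies any constant charge with any $K$ in the mean.*

*Proof.* The requests are $\mathit{deal}(q)$ for primes $q$ and $\mathit{guess}(b)$ for $b\in\mathbb N$. The client observes only $y$. Initially $\mathit{armed}=0$.

```
deal(q):   m := q;  s := floor(sqrt(q));  armed := 1;
           i := Unif(0, q-1);  x := alloc(0);  y := Unif(0, q-1)

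guess(b):  if (armed = 1 and x + i*y ≡ b mod m) { tick(s) };
           armed := 0
```

We implement $\mathtt{Unif}$ so that each value arises along exactly one path.

*The bound holds.* Only a guess that immediately follows a deal can tick. Condition on the execution before a call $\mathit{deal}(q)$. The allocator's answer is then a function $x(i)$, and the next guess, if any, is a function $b(y)$. Put

$$N(y,b)=\#\{\,i<q: x(i)+iy\equiv b \pmod q\,\}.$$

Two distinct values of $i$ collide for exactly one $y<q$. Hence

$$\sum_{y,b<q}N(y,b)^2=q^2+q(q-1)\le2q^2.$$

By Cauchy–Schwarz, the guess succeeds with probability at most $q^{-2}\sum_yN(y,b(y))\le\sqrt{2/q}$. Each deal therefore causes at most $\sqrt2$ expected ticks.

*No potential proves it.* Suppose $\pi$ certifies a constant charge $c$ with initial credit $K$. Let the first call be $\mathit{deal}(q)$, write $\pi(i,x,y)$ for the potential of the resulting log, and put $s=\lfloor\sqrt q\rfloor$.

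Fix $y,b<q$ and consider the allocator $x(i)=(b-iy)\bmod q$. Once $y$ has been observed, $\mathit{guess}(b)$ surely ticks $s$. So (M) gives

$$\frac1q\sum_{i<q}\pi\big(i,\ (b-iy)\bmod q,\ y\big)\ge s-c .$$

Averaging over $b$ and $y$ yields $q^{-3}\sum_{i,x,y<q}\pi(i,x,y)\ge s-c$. Hence some allocator that always returns the same $x$ produces mean potential at least $s-c$. Now (M) for the first call gives $s-c\le K+c$. This fails for large $q$. ∎

### 4.2 Signed Postruntimes

To regain completeness, we allow several potentials at a time and let them be negative. Let $\mathbb S$ be the set of functions $\mathsf{States}\to\mathbb R\cup\{\infty\}$ that are bounded from below by a constant. For $f\in\mathbb S$, define $\mathsf{sert}[\![C]\!](f)$ by the right-hand side of (1). This is a monotone transformer on $\mathbb S$, and it agrees with $\mathsf{ert}$ on non-negative functions. It can be calculated along the program text (Appendix A.3).

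**Lemma 4.2 (Rules for $\mathsf{sert}$).** *Let $M\ge0$ and $f\ge-M$.*

1. *If $C$ is atomic, or terminates almost surely under every allocator, then $\mathsf{sert}[\![C]\!](f)=\mathsf{ert}[\![C]\!](f+M)-M$.*
2. *Sequential composition, conditionals and probabilistic choice obey the same rules as for $\mathsf{ert}$.*
3. *Let $C=\mathtt{while}\,(\varphi)\,\{C'\}$, and let $\tau(\sigma)$ be the infimum over allocators of its termination probability from $\sigma$. Then $\mathsf{sert}[\![C]\!](f)$ is the least $U$ with*
$$U\ge-M\tau\qquad\text{and}\qquad[\neg\varphi]\cdot f+[\varphi]\cdot\mathsf{sert}[\![C']\!](U)\le U.$$

Thus an invariant may be negative to the extent that termination is guaranteed. For $M=0$ we recover Park induction.

### 4.3 Families of Potentials

**Definition 4.3 (Potential Family).** A *potential family* for $(c,K)$ assigns a set $\Pi_h\subseteq\mathbb S$ to every transcript $h$ such that:

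- **(F1)** $\pi(\sigma_0)\le K$ for all $\pi\in\Pi_\varepsilon$.
- **(F2)** For all $h$ and $a$, every finite $O'\subseteq O$, and every choice of $\pi_o\in\Pi_{hao}$ for $o\in O'$, some $\pi\in\Pi_h$ satisfies
$$\mathsf{sert}[\![C_a]\!]\Big(\sum_{o\in O'}[\mathsf{obs}=o]\cdot\pi_o\Big)\le c(h,a)+\pi .$$

These conditions are pointwise and involve no ghost state. A pointwise certificate $\pi$ on states gives a family of singletons: let $\Pi_h$ contain $\pi$, redefined to be $\infty$ on states that cannot occur after $h$.

**Theorem 4.4 (Soundness and Completeness of Families).** *A library satisfies $(c,K)$ if and only if it has a potential family for $(c,K)$. This holds for every observation map, whether or not calls terminate.*

*Proof.* Let $\gamma$ be a finite client and $h\in\operatorname{dom}\gamma$. Let $v_{\gamma,h}(\sigma)$ be the supremum over allocators of $\mathbb E[T-Q]$ when $\gamma$ resumes from $h$ in state $\sigma$. Only finitely many charges can be incurred, so $v_{\gamma,h}\in\mathbb S$. With $a=\gamma(h)$ and $O'=\{o:hao\in\operatorname{dom}\gamma\}$, Lemma 2.1 gives

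$$v_{\gamma,h}=\mathsf{sert}[\![C_a]\!]\Big(\sum_{o\in O'}[\mathsf{obs}=o]\cdot v_{\gamma,hao}\Big)-c(h,a). \tag{6}$$

The library satisfies $(c,K)$ exactly if $v_{\gamma,\varepsilon}(\sigma_0)\le K$ for all finite clients $\gamma$ with non-empty domain.

*Soundness.* Induct from the leaves of $\operatorname{dom}\gamma$ towards $\varepsilon$. By (6), monotonicity and (F2), each $v_{\gamma,h}$ lies below a member of $\Pi_h$. Then (F1) gives $v_{\gamma,\varepsilon}(\sigma_0)\le K$.

*Completeness.* Let $\Pi_h$ consist of all $v_{\gamma,h}$ with $\gamma$ finite and $h\in\operatorname{dom}\gamma$. Then (F1) is the assumed bound. For (F2), let $\pi_o=v_{\gamma_o,hao}$ for $o\in O'$. Consider the client that follows $h$, requests $a$, continues as $\gamma_o$ on seeing $o\in O'$, and stops otherwise. It is finite, and by (6) its value satisfies (F2) with equality. ∎

## 5 Case Study: The Insert-Delete-FindAny Problem

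The task is to maintain a set of keys under three operations [Brodal et al. 1996]. The request $\mathit{insert}(y)$ adds a key, and $\mathit{delete}(k)$ removes the $k$-th oldest element if there is one. The request $\mathit{findany}$ names some element and reports its rank. Only comparisons of keys consume time. Naming elements by age keeps requests independent of addresses, and locating an element takes no comparisons.

### 5.1 No Pointwise Proof Exists

**Theorem 5.1 (Lower Bound for Pointwise Certificates).** *Consider any terminating implementation that accesses keys only through comparisons. Suppose a potential certifies $(c,K)$ pointwise, and every charge on a set of at most $n$ elements is at most $c_n$. Then*

$$K+3n\,c_n\ge\log_2 n!\,,$$

*so $c_n=\Omega(\log n)$.*

*Proof.* By Proposition 3.4, the bound holds for clients that read the answers. Such a client inserts $n$ distinct keys, and then $n$ times calls $\mathit{findany}$ and deletes the element returned. The reported ranks, read from last to first, determine the order of the keys.

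With an allocator that always returns the lowest suitable address, these $3n$ calls form an error-free randomized comparison sort. On some input order, such a sort makes at least $\log_2n!$ comparisons in expectation. ∎

Batz et al. [2023, Section 5.5.3] derive per-call bounds of $4$ for insertion and $1$ for deletion. Their potential is $\mathit{len}\cdot(1+[\mathit{any}=x])$, where $x$ is the argument of the deletion. Loading the next argument into $x$ can raise this potential by $\mathit{len}$, so the per-call bounds do not telescope when the arguments vary. By Theorem 5.1, no other pointwise certificate gives constant charges either. We now show that their constants are nevertheless valid for oblivious clients.

### 5.2 A Proof in the Mean

Their implementation stores a distinguished element $\mathit{any}$ together with its rank. Let $n=\mathit{len}$ be the size before a call, and let $r\in\{1,\dots,n\}$ be the position of $\mathit{any}$ by age. Given the specifications of their list routines, the calls behave as follows.

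- **Insert.** With probability $1/(n+2)$, the new element becomes $\mathit{any}$, at cost $n+1$. Otherwise $r$ is unchanged, at cost $1$. If $n=0$, the second branch instead sets $r=1$ at no cost.
- **Delete($k$), for $n\ge2$.** If $r=k$, a uniformly random survivor becomes $\mathit{any}$, at cost $n-1$. Otherwise $\mathit{any}$ is kept, at cost $1$.
- **Other calls.** Deleting the only element is free. Invalid deletions and $\mathit{findany}$ are free and change neither $n$ nor $r$.

**Theorem 5.2 (Constant Charges for FindAny).** *For oblivious clients, $\pi=2\cdot\mathit{len}$ certifies in the mean the charges $4$ for insert, $1$ for delete and $0$ for findany, with $K=0$.*

*Proof.* We apply Lemma 3.5. If $w$ leaves $n$ elements, let $J_w$ consist of

$$\varphi_{n,j}=\frac1{n+1}-[r=j]\qquad(1\le j\le n).$$

These invariants say that each element is $\mathit{any}$ with probability at least $1/(n+1)$.

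*Insertion.* For $n\ge1$ and $j\le n$,

$$\mathsf{wp}[\![\mathit{insert}]\!](\varphi_{n+1,j})=\frac{n+1}{n+2}\,\varphi_{n,j},
\qquad
\mathsf{wp}[\![\mathit{insert}]\!](\varphi_{n+1,n+1})=0.$$

For $n=0$ we have $\mathsf{wp}[\![\mathit{insert}]\!](\varphi_{1,1})=-1/2$. The expected cost is at most $2(n+1)/(n+2)<2$, and the potential rises by $2$. So $\mathsf{aert}_\pi[\![\mathit{insert}]\!](0)\le4$.

*Deletion with $n\ge2$.* Let $j\ne k$ be an old position and $j'$ the corresponding new one. Then

$$\mathsf{wp}[\![\mathit{delete}(k)]\!](\varphi_{n-1,j'})
=\frac1n-[r=j]-\frac{[r=k]}{n-1}
=\varphi_{n,j}+\frac{\varphi_{n,k}}{n-1}-\frac1{n(n^2-1)},$$

which lies below a member of $\operatorname{cone}J_w$. Moreover, $[r=k]=\frac2{n+1}+\sum_{j\ne k}\varphi_{n,j}$. The potential drops by $2$, so

$$\mathsf{aert}_\pi[\![\mathit{delete}(k)]\!](0)=(n-2)[r=k]-1\le1+(n-2)\sum_{j\ne k}\varphi_{n,j}.$$

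The remaining calls have amortized runtime at most $0$. They either preserve the invariants or leave none to prove. ∎

## 6 Related Work

*Potentials for expected costs.* The closest work is that of Batz et al. [2023], whose transformers we use. Potentials also underlie the automated analyses of Ngo et al. [2018] and Leutgeb et al. [2022]. Tachis [Haselwarter et al. 2024] represents them as separation logic credits that are redistributed at sampling statements. The central metatheorems of these systems are soundness results.

Averaging amortized costs over a state distribution is an established technique in competitive analysis [Reingold et al. 1994], formalized by Haslbeck and Nipkow [2016]. That setting has no second, fully informed adversary. We know of no earlier result that settles completeness in its presence, as Theorems 3.3 and 4.1 do.

*Adversaries and partial information.* The distinction between oblivious and adaptive adversaries is studied by Ben-David et al. [1994], who also characterize competitiveness against adaptive online adversaries by potentials. Proposition 3.4(1) is an analogue of that result and of the least fixed point theory of positive MDPs [Blackwell 1967; Batz et al. 2024]. We do not regard its argument as new.

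Proposition 3.4(2) is the usual passage to belief states, for which Gürtler and Kaminski [2025] give a preexpectation calculus. Potential families adapt the value vectors of Smallwood and Sondik [1973] to signed costs and an adaptive allocator. Chen et al. [2026] give a program logic in which nondeterminism is resolved by an oblivious tape. Here the allocator stays adaptive and only the client is restricted.

*Origins of the arguments.* Splitting a strategy's shortfall into accumulated regret and a limit term goes back to the thrifty and equalizing strategies of Dubins and Savage [1965]. Our step is to turn regret into a potential and to compare the limit terms across horizons.

The game in Theorem 4.1 is the $q$-ary version [Buhrman and Massar 2005] of the CHSH game [Clauser et al. 1969], and its upper bound is a standard counting estimate. For bounded postexpectations, McIver and Morgan [2005] already combine invariants with termination probabilities, as Lemma 4.2 does. Kaminski and Katoen [2017] treat signed postexpectations by tracking integrability.

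The constant expected cost of find-any and its deterministic impossibility are due to Brodal et al. [1996]. Theorem 5.1 applies the familiar sorting reduction to pointwise certificates.

## 7 Conclusion

A pointwise potential proves exactly the bounds that hold against white-box clients. In the mean, one potential proves every bound for terminating calls against oblivious clients. Partial observation can defeat every single potential, while families of potentials are complete in all cases.

Natural next steps are an assertion language that can express these certificates and an application of linear invariants to skip lists, whose analysis also assumes an oblivious client.

## A Appendix

### A.1 Proof of Proposition 3.4

*Part 1.* A pointwise certificate remains one if we reveal the state and keep the charges. Theorem 3.2 then gives the white-box bound.

Conversely, assume that bound. Let $\pi(\lambda)$ be the supremum of the expected ticks minus charges after $\lambda$, over all allocators and finite white-box clients resuming there. Stopping is allowed, so $\pi\ge0$. The bound gives $\pi(\varepsilon)\le K$. The value depends on $\lambda$ only through its white-box transcript, and only through its last state if the charges do.

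Fix a request $a$ and an allocator for that call. Continue almost optimally after finitely many of its final states, and stop after all others. This is a finite client. Letting the finite set grow and the approximation improve, and then taking the supremum over the allocator, gives

$$\mathsf{ert}[\![C_a]\!](\pi)(\lambda)\le c(h,a)+\pi(\lambda).$$

Every log has positive probability under some allocator, so this inequality also shows by induction that $\pi$ is finite. By (2), $\pi$ is a pointwise certificate.

*Part 2.* Soundness is Theorem 3.2. For the converse, put $p(h)=|\mu_h^{\mathfrak S}|$. Let $t(h,a)$ be the expected runtime of a call $a$ after $h$, weighted by $p(h)$. Neither depends on $\mathfrak S$. Define

$$B(h)=\sup_{\gamma\text{ finite}}\ \sum_{g\in\operatorname{dom}\gamma,\ g\text{ extends }h}\Big(t(g,\gamma(g))-c(g,\gamma(g))\,p(g)\Big),$$

where $h$ counts as extending itself. Then $B\ge0$ and $B(\varepsilon)\le K$, and $B(h)=0$ if $p(h)=0$. Combining clients for finitely many observations and passing to the limit gives

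$$t(h,a)+\sum_oB(hao)\le B(h)+c(h,a)\,p(h).$$

In particular, $B$ is finite. Put $\pi(\lambda)=B(h)/p(h)$ for logs with transcript $h$. By Lemma 2.1, the last inequality is (M). ∎

### A.2 The Hypotheses of Theorem 3.3

Both examples have a constant observation map, $K=0$, and requests $\mathit{set}$, $\mathit{guess}(0)$ and $\mathit{guess}(1)$. Guesses have charge $0$. A guess can tick only if it immediately follows $\mathit{set}$, which a flag enforces as in Theorem 4.1.

*The log is needed.* The call $\mathit{set}$ has charge $3$. It draws a fair bit $i$, lets the allocator choose a bit $x$, ticks $2$ if $x=i$, and resets $i$ to $0$. The call $\mathit{guess}(b)$ ticks $2$ if $x=b$.

Given the past, $x$ is a function of $i$. For $x=i$, for constant $x$, and for $x=1-i$, the two calls together cost at most $2+1$, $1+2$ and $0+1$, respectively. So the bound holds.

Now let a certificate in the mean depend only on the state and the transcript. After the first $\mathit{set}$, it is a function of $x$. The two constant allocators and (M) force it to be at least $2$ for both values of $x$. The allocator $x=i$ then gives the first call amortized runtime at least $4$, a contradiction.

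*Termination is needed.* Now $\mathit{set}$ has charge $1$. It draws a fair bit $i$, executes $x:=\mathtt{alloc}(0)$, and diverges without ticking unless $x=0$. The call $\mathit{guess}(b)$ ticks $2$ if $i=b$. Each $\mathit{set}$ causes at most one expected tick, so the bound holds.

Consider the allocator that lets the first $\mathit{set}$ terminate only if $i=b$. By (M), the resulting log has potential at least $2$. This holds for both values of $b$. The allocator that always returns $0$ then gives the first call amortized runtime at least $2$, a contradiction.

### A.3 Proof of Lemma 4.2

In part 1, every execution almost surely terminates or has $T=\infty$, so the constant $M$ can be moved outside the expectation. Part 2 follows from Lemma 2.1.

For part 3, put

$$\Phi(U)=[\neg\varphi]\cdot f+[\varphi]\cdot\mathsf{sert}[\![C']\!](U)
\qquad\text{and}\qquad
W=\mathsf{sert}[\![C]\!](f).$$

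Lemma 2.1 gives $\Phi(W)=W$. Since $T\ge0$ and $f\ge-M$, we also have $W\ge-M\tau$.

Now let $U\ge-M\tau$ and $\Phi(U)\le U$. Fix an initial state $\sigma$ and an allocator. Let $N$ be the number of iterations before the loop exits normally, with $N=\infty$ if it does not. Let $T_n$ count the ticks in the first $n$ iterations. Let $E_n$ be the event that $n$ iterations are completed, and let $\sigma_n$ be the state at that point.

On $E_n$, the conditional probability of termination is at least $\tau(\sigma_n)$. Therefore

$$\begin{aligned}
U(\sigma)\ \ge\ \Phi^n(U)(\sigma)
&\ \ge\ \mathbb E\big[\,T_n+[N<n]\,f(\sigma')+[E_n]\,U(\sigma_n)\,\big]\\
&\ \ge\ \mathbb E\big[\,T_n+[N<n]\,f(\sigma')\,\big]-M\Pr[\,n\le N<\infty\,].
\end{aligned}$$

The last probability tends to $0$. Monotone convergence applies to $T_n$ and to the positive part of $f$, and bounded convergence applies to its negative part. Hence $U(\sigma)\ge\mathbb E[T+f(\sigma')]$. Taking the supremum over allocators gives $U\ge W$. ∎
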